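\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\widehat{H}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Var}{\mathrm{Var}}

\title[Concentration of entropy estimators: a short proof]
{A short proof of the concentration bounds for entropy estimators of
one-dimensional Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the concentration bounds of Chazottes and Maldonado for
the plug-in and hitting-time entropy estimators of a Gibbs measure. One
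comparison lemma, proved by induction on the number of symbols, yields both the
underlying exponential inequality and the bias of the plug-in estimator. No
spectral gap, coupling or limit law for hitting times is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The entropy of a well-mixing source can be recovered by counting the blocks in
its output, or by timing how long a block takes to show up in a second,
independent output. These procedures give the plug-in and hitting-time
estimators; see \cite{Sh}. This note is about their errors at finite sample size
when the source is a Gibbs measure with Lipschitz potential.

Limit theorems for the first estimator are proved in \cite{GGG,CGa}, and for the
second in \cite{CU}. Non-asymptotic bounds for the plug-in estimator go back to
Antos and Kontoyiannis \cite{AK} for independent symbols. For Gibbs measures,
bounds for both estimators are due to Chazottes and Maldonado
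\cite[Theorems 4.1--4.3]{CM}. Plug-in estimators of chains with discontinuous
kernels are treated in \cite{SF}.

The proofs in \cite{CM} rest on three outside results: the exponential inequality
of Collet, Mart\'{\i}nez and Schmitt \cite{CMS}, a bias estimate of Gabrielli,
Galves and Guiol \cite{GGG}, and Abadi's exponential approximation of hitting
times \cite{Ab}. The exponential inequality has been reproved since.
The argument of \cite[Section 2]{CGo} splits the observable into functions of one
variable, estimates their Lipschitz norms and applies the spectral gap of the
transfer operator. That of \cite{CGT} analyses a maximal coupling of two
conditioned chains. The hitting-time bounds were extended to less regular
potentials in \cite{CMU}, again through the exponential approximation.

We dispense with all three outside results. Our starting point is that
conditioning on an initial word multiplies the law of the remaining symbols by a
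density whose logarithm is uniformly Lipschitz. Such a density is a positive
constant plus a nonnegative combination of indicators of cylinders. The constant
causes no error, and each cylinder poses the same problem with fewer symbols
left. This induction proves Lemma \ref{key}, which controls both the martingale
increments in the exponential inequality and the word counts responsible for the
bias. For hitting times, the lower bound on the same density is enough to replace
the exponential approximation. We quote only the construction of Gibbs measures
and Hoeffding's lemma.

Theorems \ref{main1}, \ref{main2} and \ref{main3} contain the three main results
of \cite{CM}, as we check after each statement. They come out with fewer
restrictions on the block length, on the regularity of the potential and on the
size of the deviation. The exponential inequality is also proved in full
(Theorem \ref{expo}).

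Several ideas are borrowed. Splittings of conditional laws like the one above
underlie the regenerative representations of Lalley \cite{La} and Berbee
\cite{Be}, and renewal recursions like \eqref{renewal} occur in the coupling
approach \cite{BFG,CGT}. The martingale step is the usual one
\cite{CMS,CGo,CGT}. The effect of one observation on an empirical entropy is
estimated as in \cite{AK}, and the $\chi^2$ bound on the bias is classical for
independent samples \cite{Pa}. The union bound and the disjoint blocks used for
hitting times are those of Kontoyiannis \cite{Ko}; see also \cite{CDJR,CR}.

Section \ref{setting} introduces the densities. The comparison lemma and the
exponential inequality are in Section \ref{inequality}, and the estimators in
Section \ref{estimators}. The bias is computed in the appendix.

\section{Setting}\label{setting}

\subsection{Notation}

Let $A$ be a finite alphabet with $|A|\geq2$, and let $\sigma$ be the shift on
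$\Omega=A^{\nn}$, where $\nn=\{0,1,\ldots\}$. Fix $\theta\in(0,1)$. Lipschitz
constants, written $\Lip(\cdot)$, refer to the distance
$d_\theta(x,y)=\theta^{\min\{i:\,x_i\neq y_i\}}$. We write
$x_i^j=x_i\cdots x_j$, and $[w]$ is the set of sequences beginning with the word
$w$. For $G:\Omega\to\rr$ put
\[
S_nG=\sum_{j=0}^{n-1}G\circ\sigma^j,\qquad G_w(y)=G(wy),
\]
\[
\delta_j(G)=\sup\{|G(x)-G(y)|:\ x_i=y_i\text{ for all }i\neq j\}.
\]
We call $G$ \emph{local} if it depends on finitely many symbols.

\subsection{Entropy}

For a shift-invariant probability measure $\mu$, set $H_0=0$ and
\[
H_k=-\sum_{w\in A^k}\mu[w]\log\mu[w],\qquad h_k=H_k-H_{k-1}\qquad(k\geq1).
\]
The entropy $h=\lim_k H_k/k\leq\log|A|$ is the Ces\`aro limit of $(h_k)$.

\subsection{Gibbs measures}

From now on $\mu$ is the Gibbs measure of a Lipschitz potential $\phi$.
Subtracting a constant from $\phi$, we take its pressure to be zero. The standard
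construction (\cite[Chapter 1]{Bo}, \cite[Chapters 2 and 3]{PP}) gives the
following. The measure $\mu$ is shift-invariant and equals $\psi\nu$, where
$\psi$ is a strictly positive Lipschitz function and $\nu$ is a probability
measure with
\begin{equation}\label{conformal}
\int G\dd\nu=\int\sum_{a\in A}e^{\phi(ay)}G(ay)\dd\nu(y)
\end{equation}
for all continuous $G$. Moreover, for some $C\geq1$ and all $x\in\Omega$, $n\geq1$,
\begin{equation}\label{gibbs}
C^{-1}e^{S_n\phi(x)}\leq\mu[x_0^{n-1}]\leq Ce^{S_n\phi(x)}.
\end{equation}
The symbols $\ee$ and $\Var$ refer to $\mu$, and $\ee_m$ is the conditional
expectation given $x_0^{m-1}$, with $\ee_0=\ee$. Integrating the logarithm of
\eqref{gibbs} gives $h=-\ee\phi$.

\begin{lemma}\label{density}
There is $L\geq0$ such that, for each nonempty word $w$, some function $f^w>0$
satisfies $\Lip(\log f^w)\leq L$ and
\begin{equation}\label{cond}
\ee(G\mid[w])=\ee(f^wG_w)\quad\text{for all continuous }G.
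\end{equation}
\end{lemma}

\begin{proof}
Let $w\in A^m$. Applying \eqref{conformal} $m$ times to $\one_{[w]}\psi G$ gives
\eqref{cond} with
\[
f^w(y)=\frac{e^{S_m\phi(wy)}\,\psi(wy)}{\mu[w]\,\psi(y)}.
\]
Prefixing $i$ symbols multiplies distances by $\theta^i$, so we may take
$L=\frac{\theta}{1-\theta}\Lip(\phi)+2\Lip(\log\psi)$.
\end{proof}

Thus $\ee f^w=1$, and $f^w$ varies by a factor of at most $e^{L\theta^m}$ on a
cylinder of length $m$. Consequently
\begin{equation}\label{distortion}
f^w\geq e^{-L}\qquad\text{and}\qquad
|\log\ee_lf^w-\log\ee_mf^w|\leq L\theta^m\quad(l\geq m\geq0).
\end{equation}

\section{The exponential inequality and its consequences}\label{inequality}

\subsection{The exponential inequality}

The next lemma compares the law of the symbols that follow a word with the
stationary law.

\begin{lemma}\label{key}
There are numbers $r_i\geq0$ with $R:=\sum_{i\geq0}r_i<\infty$ such that, for
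every nonempty word $w$ and every local $G$,
\begin{equation}\label{comparison}
|\ee(f^wG)-\ee G|\leq\sum_{i\geq0}r_i\,\delta_i(G).
\end{equation}
\end{lemma}

\begin{proof}
Put $q_m=\exp(-L\theta^m/(1-\theta))$ and $p_m=q_m-q_{m-1}$. Since
$q_{m+1}/q_m=e^{L\theta^m}$, the functions $q_m\ee_mf^w$ increase with $m$ by
\eqref{distortion}. They start at the constant $q_0$ and converge uniformly to
$f^w$. Calling their increments $g_m$, we have
\begin{equation}\label{split}
f^w=q_0+\sum_{m\geq1}g_m,\qquad g_m\geq0,\qquad\ee g_m=p_m,
\end{equation}
and $g_m$ depends only on $x_0^{m-1}$. Define
\begin{equation}\label{renewal}
r_i=\sum_{m>i}p_m+\sum_{m=1}^{i}p_m\,r_{i-m}\qquad(i\geq0).
\end{equation}
As $\sum_{m>i}p_m=1-q_i$, summation gives
$\sum_{i\leq N}r_i\leq\sum_{i\geq0}(1-q_i)+(1-q_0)\sum_{i\leq N}r_i$ for each
$N$. Hence $R\leq q_0^{-1}\sum_{i\geq0}(1-q_i)\leq q_0^{-1}L/(1-\theta)^2$.

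We prove \eqref{comparison}, for all words at once, by induction on $n$, where
$G$ depends only on $x_0^{n-1}$. For $n=0$ the function $G$ is constant and both
sides vanish. Let $n\geq1$ and $u\in A^m$ with $m\geq1$. The induction hypothesis
applies to $G_u$, so by \eqref{cond}
\[
|\ee(G\mid[u])-\ee G_u|\leq\sum_{i\geq m}r_{i-m}\,\delta_i(G).
\]
The function $G_u\circ\sigma^m$ is $G$ evaluated after overwriting the first $m$
symbols with $u$. By shift invariance,
\[
|\ee G_u-\ee G|=|\ee(G_u\circ\sigma^m-G)|\leq\sum_{i<m}\delta_i(G).
\]
Now multiply \eqref{split} by $G-\ee G$ and integrate. The constant $q_0$ drops
out, and
\begin{align*}
|\ee(f^wG)-\ee G|
&=\Big|\sum_{m\geq1}\ee\big(g_m\,(\ee_mG-\ee G)\big)\Big|\\
&\leq\sum_{m\geq1}p_m\Big(\sum_{i<m}\delta_i(G)
+\sum_{i\geq m}r_{i-m}\,\delta_i(G)\Big)
=\sum_{i\geq0}r_i\,\delta_i(G).\qedhere
\end{align*}
\end{proof}

For $K:\Omega^n\to\rr$, let $\Lip_i(K)$, $0\leq i<n$, be the least Lipschitz
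constant in the $i$-th variable that is valid for all values of the others.

\begin{thm}\label{expo}
There is $D>0$, depending only on $\phi$ and $\theta$, with the following
property. If $n\geq1$, $K:\Omega^n\to\rr$ has finite constants $\Lip_i(K)$, and
$F(x)=K(x,\sigma x,\ldots,\sigma^{n-1}x)$, then
\begin{equation}\label{gauss}
\ee\,e^{F-\ee F}\leq\exp\Big(D\sum_{i=0}^{n-1}\Lip_i(K)^2\Big).
\end{equation}
One can take $D=(1+2R)^2/\big(8(1-\theta)^2\big)$.
\end{thm}

\begin{proof}
First let $F$ be any local function, and put $\delta_j=\delta_j(F)$ and
$s_j=\sum_ir_i\delta_{j+1+i}$. The triangle inequality in $\ell^2$ gives
$\|s\|_2\leq R\|\delta\|_2$. Fix $w\in A^j$. For $a\in A$, \eqref{cond} and
\eqref{comparison} place $\ee(F\mid[wa])$ within $s_j$ of $\ee F_{wa}$, and the
latter varies by at most $\delta_j$ with $a$. So, given $[w]$, the centred
variable $\ee_{j+1}F-\ee_jF$ lies in an interval of length $\delta_j+2s_j$.

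Hoeffding's lemma \cite{Ho} states that a centred variable $Z$ with values in an
interval of length $b$ satisfies $\ee e^Z\leq e^{b^2/8}$. Applying it
conditionally to these finitely many increments, from the last to the first, we
get
\[
\log\ee\,e^{F-\ee F}\leq\tfrac18\|\delta+2s\|_2^2
\leq\tfrac18(1+2R)^2\sum_j\delta_j(F)^2.
\]
The resulting bound extends to continuous $F$: freezing the symbols beyond
position $N$ increases no $\delta_j$, and gives local functions converging
uniformly to $F$. Finally, the $F$ of the statement has
$\delta_j(F)\leq\sum_{i\leq\min(j,n-1)}\theta^{j-i}\Lip_i(K)$. Hence
$\sum_j\delta_j(F)^2\leq(1-\theta)^{-2}\sum_i\Lip_i(K)^2$, again by the triangle
inequality.
\end{proof}

\subsection{Tails and variance}

Below, $D$ is \emph{any} constant for which \eqref{gauss} holds, so our bounds
can be compared directly with those of \cite{CM}.

\begin{coro}\label{tails}
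Let $F$ be as in Theorem \ref{expo}, and let $V>0$ satisfy
$V\geq\sum_i\Lip_i(K)^2$. Then
\[
\mu\{|F-\ee F|\geq t\}\leq2e^{-t^2/(4DV)}\quad(t>0),\qquad\Var F\leq2DV.
\]
If $F$ is a function of $x_0^{n-1}$, the same holds for
$V\geq\sum_i\delta_i(F)^2$.
\end{coro}

\begin{proof}
We have $\ee e^{\lambda(F-\ee F)}\leq e^{\lambda^2DV}$ for real $\lambda$.
Markov's inequality with $\lambda=\pm t/(2DV)$ bounds the tails, and comparing
the terms in $\lambda^2$ at $\lambda=0$ bounds the variance. For the last
assertion, let $K$ evaluate $F$ on the initial symbols of its $n$ arguments; then
$\Lip_i(K)=\delta_i(F)$.
\end{proof}

\section{Bounds on the estimators}\label{estimators}

\subsection{The plug-in estimator}

Write $x_0,\ldots,x_{n-1}$ around a circle and list the $n$ words of length $k$
read from the $n$ starting points. The block estimator $\HH_k$ is the entropy of
the empirical distribution of this list. The conditional estimator is
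$\hat h_k=\HH_k-\HH_{k-1}$, with $\HH_0=0$.

\begin{thm}\label{main1}
For all $n\geq2$, $k\geq1$ and $t>0$,
\[
\mu\Big\{\Big|\frac{\HH_k}{k}-\ee\frac{\HH_k}{k}\Big|\geq t\Big\}
\leq2\exp\Big(-\frac{nt^2}{4D\log^2(en)}\Big),
\qquad
\Var\frac{\HH_k}{k}\leq\frac{2D\log^2(en)}{n}.
\]
\end{thm}

\begin{rem}
If $\alpha\in(0,1)$ and $1\leq k\leq\alpha\log n/(2\log|A|)$, then
$n^\alpha\geq4$, so $\log^2(en)\leq16\log^2n\leq4n^\alpha\log^2n$. This gives the
bounds $2\exp(-n^{1-\alpha}t^2/(16D\log^2n))$ and $8Dn^{\alpha-1}\log^2n$ of
\cite[Theorem 4.1]{CM}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main1}]
A list of $n$ words in which $w$ occurs $N_w$ times has entropy
$\log n-\frac1n\sum_wN_w\log N_w$. The successive increments of $l\log l$ on
$\{0,\ldots,n\}$ lie in $[0,\log(en)]$. Replacing one entry of the list lowers
one count by one and raises another by one. Therefore
\begin{equation}\label{oneword}
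\text{replacing one entry changes the entropy by at most }\frac{\log(en)}{n}.
\end{equation}
Each $x_j$ is read in at most $k$ entries, so
$\delta_j(\HH_k)\leq k\log(en)/n$. Apply Corollary \ref{tails} to $\HH_k/k$ with
$V=\log^2(en)/n$.
\end{proof}

For the conditional estimator we can centre at the entropy itself. Put
\[
\beta(n,k)=L\theta^{k-1}+\frac{8(1+R)|A|^k+2k\log(en)}{n}.
\]

\begin{thm}\label{main2}
For all $n\geq2$, $k\geq1$ and $t>0$,
\begin{equation}\label{allk}
\mu\big\{|\hat h_k-h|\geq t+\beta(n,k)\big\}
\leq2\exp\Big(-\frac{nt^2}{16Dk^2\log^2(en)}\Big).
\end{equation}
In particular, let
\[
k(n)=\Big\lfloor\frac{\log n}{\log(|A|/\theta)}\Big\rfloor,\qquad
\gamma=\frac{\log(1/\theta)}{\log(|A|/\theta)},\qquad
\Gamma=\frac{\log^2(|A|/\theta)}{64D}.
\]
There is $c>0$ such that, for all $n\geq\max(3,|A|/\theta)$ and $t>0$,
\begin{equation}\label{bestk}
\mu\Big\{|\hat h_{k(n)}-h|\geq t+\frac{c}{n^\gamma}\Big\}
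\leq2\exp\Big(-\frac{\Gamma nt^2}{\log^4n}\Big).
\end{equation}
\end{thm}

\begin{rem}
Theorem 4.2 and Remark 4.1 of \cite{CM} assume $\theta<1/|A|$. They give
\eqref{bestk} with the same $\gamma$, with a power $n^\xi$, $\xi<1$, in place of
$n$ in the numerator, and with $\log^2|A|/(16D)$ in place of $\Gamma$. Under that
assumption our $\Gamma$ is the larger constant.

Our $k(n)$ is the block length chosen in the proof given in \cite{CM}, rounded
down. The statement there displays only the condition
$k(n)<\log n/(2\log|A|)$, but some lower bound is necessary: for fixed $k$, the
estimator $\hat h_k$ tends to $h_k$, which in general exceeds $h$. For any block
length with $\varepsilon\log n\leq k<\log n/(2\log|A|)$, \eqref{allk} gives the
bound of \cite{CM} with $\gamma=\min(\varepsilon\log(1/\theta),1/2)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main2}]
By shift invariance and \eqref{cond},
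\[
h_m=-\ee\log\frac{\mu[x_0^{m-1}]}{\mu[x_1^{m-1}]},\qquad
\frac{\mu[x_0^{m-1}]}{\mu[x_1^{m-1}]}=\mu[x_0]\,(\ee_{m-1}f^{x_0})(\sigma x).
\]
So \eqref{distortion} gives $|h_m-h_k|\leq L\theta^{k-1}$ for $m\geq k$, and
hence $|h-h_k|\leq L\theta^{k-1}$. The rest of the bias is controlled by the next
lemma, which the appendix deduces from Lemma \ref{key}.

\begin{lemma}\label{bias}
For all $n,k\geq1$,
\[
|\ee\HH_k-H_k|\leq\frac{4(1+R)|A|^k+k\log(en)}{n}.
\]
\end{lemma}

Using it for $k$ and, if $k\geq2$, for $k-1$, we obtain
$|\ee\hat h_k-h|\leq\beta(n,k)$. Since $\delta_j(\hat h_k)\leq2k\log(en)/n$,
Corollary \ref{tails} gives \eqref{allk}.

For $k=k(n)$ and $n\geq3$ we have
\[
\theta^{k+1}\leq n^{-\gamma},\qquad|A|^k\leq n^{1-\gamma},\qquad
k\log(en)\leq\frac{2\log^2n}{\log(|A|/\theta)}.
\]
As $\gamma<1$, it follows that $\beta(n,k)\leq cn^{-\gamma}$ for a constant $c$,
and \eqref{allk} implies \eqref{bestk}.
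\end{proof}

\subsection{Hitting times}

The second estimator is $\frac1n\log W_n$, where $x$ and $y$ are drawn
independently from $\mu$ and
\[
W_n(x,y)=\inf\{j\geq1:\ y_j^{j+n-1}=x_0^{n-1}\}.
\]

\begin{thm}\label{main3}
There are $C_1,C_2>0$ such that, for all $n\geq1$ and all $t>0$,
\[
(\mu\otimes\mu)\Big\{\Big|\frac1n\log W_n-h\Big|>t\Big\}\leq C_1e^{-C_2nt^2}.
\]
\end{thm}

\begin{rem}
Theorem 4.3 of \cite{CM} bounds the upper tail by $C_1e^{-C_2nt^2}$ and the lower
tail by $C_1e^{-C_2nt}$, for $t$ above some threshold $t_0$. Both bounds follow,
for any $t_0>0$, on replacing $C_2$ with $C_2\min(1,t_0)$.
\end{rem}

The idea is to look for the word $x_0^{n-1}$ only at multiples of $n$. This
wastes a factor $n$ in the number of trials, which we can afford because
$e^{nt/2}/n\geq nt^2/8$.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\ell>0$ be a Lipschitz constant for $\phi$. By Corollary \ref{tails},
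$|S_n\phi(x)+nh|<nt/2$ outside a set of measure at most
$2e^{-nt^2/(16D\ell^2)}$. Fix $x$ outside that set and put $w=x_0^{n-1}$. By
\eqref{gibbs},
\[
C^{-1}e^{-nt/2}\leq e^{nh}\mu[w]\leq Ce^{nt/2}.
\]

Since $W_n\geq1$, the event $W_n<e^{n(h-t)}$ is empty unless
$t<h\leq\log|A|$. In that case a union bound over the starting position gives
\[
\mu\{y:W_n(x,y)<e^{n(h-t)}\}\leq e^{n(h-t)}\mu[w]\leq Ce^{-nt/2}
\leq Ce^{-nt^2/(2\log|A|)}.
\]

Now let $T=e^{n(h+t)}$. If $W_n>T$, then $w$ starts at none of the positions
$n,2n,\ldots,\lfloor T/n\rfloor n$ of $y$. Given the word $u$ preceding such a
position, $w$ starts there with probability
$\ee(f^u\one_{[w]})\geq e^{-L}\mu[w]$, by \eqref{cond} and \eqref{distortion}.
The word $u$ determines the outcomes at the earlier positions, so
\begin{align*}
\mu\{y:W_n(x,y)>T\}
&\leq\big(1-e^{-L}\mu[w]\big)^{\lfloor T/n\rfloor}
\leq\exp\Big(1-\frac{e^{-L}\mu[w]\,T}{n}\Big)\\
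&\leq\exp\Big(1-\frac{e^{nt/2}}{Ce^Ln}\Big)
\leq\exp\Big(1-\frac{nt^2}{8Ce^L}\Big).
\end{align*}
Integrating in $x$ proves the theorem with $C_1=2+C+e$ and
$1/C_2=\max(16D\ell^2,\,2\log|A|,\,8Ce^L)$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{bias}}

Let $H^*$ be the entropy of the list $(x_j^{j+k-1})_{0\leq j<n}$, read along $x$
without wrapping around. It differs from the circular list in fewer than $k$
entries, so $|\HH_k-H^*|\leq k\log(en)/n$ by \eqref{oneword}. Its counts
$N_w=S_n\one_{[w]}$, $w\in A^k$, have means $n\mu[w]$. Nonnegativity of relative
entropy and the inequality $\log z\leq z-1$ give
\begin{equation}\label{chi}
0\leq H_k-\ee H^*=\ee\sum_{w\in A^k}\frac{N_w}{n}\log\frac{N_w}{n\mu[w]}
\leq\sum_{w\in A^k}\frac{\Var N_w}{n^2\mu[w]}.
\end{equation}

Call $d\in\{1,\ldots,k\}$ a period of $w$ if $w_i=w_{i+d}$ for $0\leq i<k-d$, and
let $\pi(w)$ be the number of periods, $k$ included. At most $\pi(w)$ occurrences
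of $w$ can start within $k$ consecutive positions, since the distance from the
first to any other is a period smaller than $k$. In particular
$\delta_i(S_l\one_{[w]})\leq\pi(w)$ for all $i$ and $l$. It follows that
\[
\ee(S_l\one_{[w]}\mid[w])-\ee S_l\one_{[w]}\leq(1+R)\,\pi(w)\qquad(l\geq1).
\]
Indeed, the first $\min(k,l)$ terms of $S_l\one_{[w]}$ contribute at most
$\pi(w)$. If $l>k$, the others add up to $G\circ\sigma^k$ with
$G=S_{l-k}\one_{[w]}$, and they contribute $\ee(f^wG)-\ee G\leq R\,\pi(w)$ by
Lemma \ref{key}.

The variance of $N_w$ is at most twice the sum of the covariances of
$\one_{[w]}\circ\sigma^i$ and $\one_{[w]}\circ\sigma^j$ over $0\leq i\leq j<n$.
By shift invariance, with $l=n-i$,
\[
\Var N_w\leq2\mu[w]\sum_{l=1}^n
\Big(\ee(S_l\one_{[w]}\mid[w])-\ee S_l\one_{[w]}\Big)
\leq2n(1+R)\,\mu[w]\,\pi(w).
\]
Exactly $|A|^d$ words of length $k$ have period $d$, so
$\sum_w\pi(w)=\sum_{d=1}^k|A|^d\leq2|A|^k$. The right-hand side of \eqref{chi} is
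therefore at most $4(1+R)|A|^k/n$. \qed

\end{document}
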